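\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\E{\mathbb{E}}
\newcommand\Prob{\mathbb{P}}
\newcommand\F{\mathcal{F}}
\newcommand\ind{\mathbf{1}}
\renewcommand\epsilon{\varepsilon}
\renewcommand\phi{\varphi}

\title{Almost sure weak consensus in the compass model on $\Z$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the compass model, neighboring agents meet at random times and move their opinions towards each other on a circle. For independent uniform initial opinions on $\Z$, Gantert, Heydenreich and Hirscher proved that neighbors come to agree in mean although no global limit exists. They conjectured that this local agreement fails in the almost sure sense. We disprove the conjecture: every i.i.d.\ initial law leads to almost sure weak consensus. Unless the marginal is concentrated on a half-open semicircle, there is no strong consensus, and the mean distance between neighboring opinions is of exact order $t^{-1/4}$. For arbitrary initial configurations the worst-case rate is $(\log t)^{-1/2}$, and almost sure weak consensus can fail.
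\end{abstract}

\section{Introduction}

\paragraph{Background.}
Repeated averaging between neighbors smooths out real-valued opinions, as in the model of Deffuant et al.\ \cite{Def}. Opinions on a circle can in addition wind around it, and a local compromise may change the number of turns. The dynamics then preserves neither an order nor an average, and the usual proofs of consensus do not apply.

\paragraph{The compass model.}
Let $\mathcal S=\R/2\Z$, with arc-length distance $d$, and fix $\mu\in(0,\frac12]$. Each $x\in\Z$ holds an opinion $\eta_t(x)\in\mathcal S$. The edges carry independent Poisson clocks of rate $1$. When an edge rings, each of the two incident opinions moves towards the other by a fraction $\mu$ of the shorter arc between them. For antipodal opinions, a fair coin selects the arc. The model and the following terminology are taken from Gantert, Heydenreich and Hirscher \cite{GHH}.

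\begin{definition}
There is \emph{weak consensus} if $d(\eta_t(x),\eta_t(x+1))\to0$ for all $x$. There is \emph{strong consensus} if some random $\eta_\infty\in\mathcal S$ satisfies $d(\eta_t(x),\eta_\infty)\to0$ for all $x$. Each may hold almost surely, in mean or in probability.
\end{definition}

\paragraph{Previous work.}
The real-valued model on $\Z$ was analyzed by Lanchier \cite{La} and H\"aggstr\"om \cite{H}. H\"aggstr\"om and Hirscher \cite{HH} showed in particular that, for bounded i.i.d.\ real initial opinions and no confidence bound, every opinion converges almost surely to the initial mean. For averaging on general infinite graphs of bounded degree, Gantert and Vilkas \cite{GV} proved convergence in $L^2$, and Elboim, Peres and Peretz \cite{EPP} proved almost sure convergence under a moment condition. Sau \cite{Sau} obtained sharp second-moment estimates for gradients on tori. These last three works concern linear dynamics.

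The main theorem of \cite{GHH} states that the compass model with i.i.d.\ uniform initial opinions has weak consensus in mean, but no strong consensus in probability. It gives no rate, and we know of no later improvement. Its authors conjectured that almost sure weak consensus fails. They also asked whether any natural model has almost sure weak consensus without strong consensus, and what happens for other initial laws.

\paragraph{Our results.}
Call a law on $\mathcal S$ \emph{confined} if it gives full mass to a half-open arc of length $1$.

\begin{theorem}\label{main}
Let the initial opinions be i.i.d.\ with an arbitrary law $\nu$.
\begin{enumerate}
\item[(a)] There is almost sure weak consensus. More precisely, for all $x\in\Z$ and $\epsilon>0$,
\[
t^{1/4-\epsilon}\,d\big(\eta_t(x),\eta_t(x+1)\big)\longrightarrow0\quad\text{a.s.},
\]
and $\E[d(\eta_t(x),\eta_t(x+1))^q]\le C_q\,t^{-q/4}$ for all $q\ge1$ and $t\geq1$.
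\item[(b)] If $\nu$ is not confined, there is no strong consensus in probability, and there is $c>0$ such that $\E\, d(\eta_t(x),\eta_t(x+1))\ge c\,t^{-1/4}$ for all $t\ge1$.
\end{enumerate}
\end{theorem}

The uniform compass model therefore has almost sure weak consensus and no strong consensus. If $\nu$ is confined, all opinions stay in the given arc and evolve as real numbers, so the result of \cite{HH} quoted above applies. This completes the picture for i.i.d.\ initial opinions.

\begin{corollary}
For i.i.d.\ initial opinions, strong consensus holds, in any of the three senses, if and only if $\nu$ is confined.
\end{corollary}

Our second theorem removes all assumptions from weak consensus in mean. It also shows that the behavior conjectured in \cite{GHH} does occur from a suitable starting point.

\begin{theorem}\label{worst}
\begin{enumerate}
\item[(a)] There are $c,C>0$ such that, for all large $t$,
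\[
\frac{c}{\sqrt{\log t}}\le\sup_{\eta_0\in\mathcal S^\Z}\E\,d\big(\eta_t(0),\eta_t(1)\big)\le\frac{C}{\sqrt{\log t}}.
\]
\item[(b)] There are a deterministic initial configuration and $c>0$ for which $\limsup_{t\to\infty}d(\eta_t(0),\eta_t(1))\ge c$ almost surely.
\end{enumerate}
\end{theorem}

\paragraph{Comparison with annihilating random walks.}
The signed differences between neighbors diffuse, and opposite signs cancel. The exponent $\frac14$ is the one known for two-type annihilating random walks on $\Z$, see Bramson and Lebowitz \cite{BL}. The additional difficulty here is that a difference changes sign when it passes the antipode. We call this a \emph{slip}. A priori, slips could sustain a bias of the signs over long distances.

We show that where differences have average size $a$, slips occur at rate at most of order $e^{-c/a^2}$. Together with Theorem \ref{worst}(a), this bounds the rate only by a small negative power of $t$. The main step is to prove that, for i.i.d.\ initial opinions, the mean difference is at least halved between times $s$ and $s^3$, up to a small error. Since $\log2/\log3>\frac12$, the slip rate then decays faster than every power of $t$, and linear estimates take over.

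\paragraph{Organization of the paper.}
Section \ref{prelim} collects estimates for the differences. Theorem \ref{worst} is proved in Section \ref{arbitrary}, and the two parts of Theorem \ref{main} in Sections \ref{weak} and \ref{nostrong}. Section \ref{future} lists open problems.

\section{Preliminaries}\label{prelim}

The constants $c,C>0$ may change from line to line and depend on $\mu$ and on fixed exponents; in Section \ref{nostrong} they may also depend on $\nu$. We write $\|\cdot\|_q$ for the norm of $L^q(\Prob)$, $|\cdot|_q$ for that of $\ell^q(\Z)$, and $\nabla f(x)=f(x+1)-f(x)$.

The notation $X\prec a$, or $X=O_\prec(a)$, means that $\|X\|_q\le C_qa$ for every $q<\infty$. An event depending on a large parameter $s$ holds \emph{with overwhelming probability} (w.o.p.) if its complement has probability $O(s^{-k})$ for every $k$. Both notions are understood uniformly in all positions and times involved. By Markov's inequality, $X\prec a$ implies $|X|\le s^\epsilon a$ w.o.p., for each $\epsilon>0$.

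\subsection{The difference process}

Label the edge $\langle x,x+1\rangle$ by $x$. As in \cite{GHH}, let $\Delta_t(x)\in[-1,1]$ represent $\eta_t(x+1)-\eta_t(x)$. If a difference is congruent to $1$, either initially or just after it has been changed, we choose its sign by a fresh fair coin. This coin influences the opinions only if the edge rings while still antipodal, so it implements the random choice of arc. Let $(\F_t)$ be the natural filtration, and put
\[
Af(x)=\mu\big(f(x-1)-2f(x)+f(x+1)\big).
\]
A ring of $z$ at time $t$ has the effect
\begin{equation}\label{update}
\Delta_t=\Delta_{t-}+\Delta_{t-}(z)A\delta_z+j_t,
\end{equation}
where the reduction $j_t$ is supported on $\{z-1,z+1\}$ and has values in $\{0,\pm2\}$. There is a \emph{slip} at $(t,y)$ if $j_t(y)\ne0$. This requires
\begin{equation}\label{slipcond}
|\Delta_{t-}(y)|\ge\tfrac12\qquad\text{and}\qquad|\Delta_{t-}(y)|+|\Delta_{t-}(z)|>1 .
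\end{equation}
We call $|\Delta_t(y)|$ the \emph{mass} at $y$. Since the reduction does not increase absolute values,
\begin{equation}\label{mass}
|\Delta_t|\le|\Delta_{t-}|+|\Delta_{t-}(z)|\,A\delta_z .
\end{equation}
The gap in this inequality at $y$ is the mass \emph{destroyed} at $y$. Total mass never increases, so by \eqref{slipcond} a configuration of total mass at most $1$ never slips.

Dropping $j_t$ from \eqref{update} gives the \emph{linear flow}, a potlatch process in the sense of \cite[Chapter IX]{Li}. It maps a configuration $f$ at time $s$ to $fK_{s,t}(y)=\sum_xf(x)K_{s,t}(x,y)$ at time $t$. Here $K_{s,t}$ is a stochastic matrix determined by the clocks in $(s,t]$. By \eqref{mass}, $|\Delta_t|\le|\Delta_s|K_{s,t}$.

\subsection{Comparison with the heat flow}

Let $P_r=e^{rA}$, with convolution kernel $p_r$. For $r\geq1$ we have the standard random walk estimates
\begin{equation}\label{heat}
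\begin{gathered}
p_r(x)\le Cr^{-1/2}e^{-c|x|/\sqrt r},\qquad|\nabla p_r|_1\le Cr^{-1/2},\qquad|Ap_r|_1\le Cr^{-1},\\
|p_r|_2\le Cr^{-1/4},\qquad|\nabla p_r|_2\le Cr^{-3/4}.
\end{gathered}
\end{equation}
Moreover $p_r(x)\le p_r(0)$, and $p_r(x)\sim(4\pi\mu r)^{-1/2}$ for fixed $x$.

We also use a case of the Burkholder--Rosenthal inequality \cite{Bu}: a martingale started at $0$, with predictable quadratic variation at most $a^2$ and jumps at most $a$, is $O_\prec(a)$. Let $M_z$ be the compensated clock of edge $z$. The next lemma follows the familiar view of averaging as a noisy heat flow \cite{AL,Sau}.

\begin{lemma}\label{duhamel}
For $f\in\ell^1(\Z)$ and $s\le t$,
\begin{equation}\label{signed}
\langle f,\Delta_t\rangle=\langle P_{t-s}f,\Delta_s\rangle+\sum_z\int_s^tAP_{t-u}f(z)\,\Delta_{u-}(z)\,dM_z(u)+\sum_{s<u\le t}\langle P_{t-u}f,j_u\rangle .
\end{equation}
If $f\ge0$, then
\begin{equation}\label{sub}
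\langle f,|\Delta_t|\rangle\le\langle P_{t-s}f,|\Delta_s|\rangle+\sum_z\int_s^tAP_{t-u}f(z)\,|\Delta_{u-}(z)|\,dM_z(u).
\end{equation}
Both martingale terms are $O_\prec(|\nabla f|_2)$.
\end{lemma}

\begin{proof}
Between rings, $u\mapsto\langle P_{t-u}f,\Delta_u\rangle$ has derivative $-\langle AP_{t-u}f,\Delta_u\rangle$. Its jumps are given by \eqref{update}, and all sums converge absolutely. This proves \eqref{signed}, and \eqref{sub} follows likewise from \eqref{mass}. The predictable quadratic variations are at most $\int_0^\infty|AP_rf|_2^2\,dr=\frac\mu2|\nabla f|_2^2$, and the jumps are at most $|Af|_2\le|\nabla f|_2$.
\end{proof}

\subsection{Locality on $\Z$}

\begin{lemma}\label{cone}
Let $I$ be an interval of edges and $n\ge8(t-s)$ an integer. Suppose that two difference processes agree at time $s$ on the edges within distance $n$ of $I$, and use the same clocks and coins there. Then they have the same values and slips on $I$ during $(s,t]$, outside an event of probability at most $2e^{-n}$ that depends only on the clocks in $(s,t]$.
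\end{lemma}

\begin{proof}
A discrepancy passes from an edge to its neighbor only when the former rings. To reach $I$, it needs the $n$ edges on one side to ring in order. This has probability at most $2(t-s)^n/n!\le2e^{-n}$.
\end{proof}

The same argument applies if the linear flow is used for all or part of the time.

For the rest of this subsection, let the initial opinions be i.i.d. Let $\omega_x$ consist of $\eta_0(x)$ and the clock and coins of edge $x$; coins needed at a ring belong to the ringing edge. For a function $Z$ of the i.i.d.\ sequence $\omega=(\omega_x)$, let $Z(x)$ be its translate by $x$. Reflection of the vertex set shows that
\begin{equation}\label{reflect}
\big(\Delta_t(x),j_t(x)\big)_{t,x}\quad\text{and}\quad\big(-\Delta_t(-x),-j_t(-x)\big)_{t,x}\quad\text{have the same law.}
\end{equation}
We say that $Z$ has \emph{range} $r\in\mathbb N$ if, for every $n\ge r$, resampling $(\omega_x)_{|x|>n}$ changes $Z$ with probability at most $2e^{-n/2}$. By Lemma \ref{cone}, any function of the values and slips on $[-r,r]$ up to time $r$ has range $10r$.

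\begin{lemma}\label{range}
If $Z$ has range $r$, then for $q\ge2$ and $f\in\ell^1(\Z)$,
\[
\Big\|\sum_xf(x)\big(Z(x)-\E Z\big)\Big\|_q\le C_q\sqrt r\,\|Z\|_{2q}\,|f|_2 .
\]
\end{lemma}

\begin{proof}
First let $Y$ be a centered function of $(\omega_x)_{|x|\le n}$. Within each residue class modulo $2n+1$, the $Y(x)$ are independent. The Marcinkiewicz--Zygmund inequality in each class, followed by Cauchy--Schwarz over the classes, gives $\|\sum f(x)Y(x)\|_q\le C_q\sqrt n\,\|Y\|_q|f|_2$.

Now let $Z_k=\E[Z\mid\omega_x,\ |x|\le2^kr]$. By the inequalities of Jensen and H\"older, $\|Z-Z_k\|_q\le4\|Z\|_{2q}\exp(-2^k/(4q))$. Apply the first bound to $Z_0-\E Z$ and to each $Z_{k+1}-Z_k$, and sum.
\end{proof}

\subsection{Moments of the linear flow}

For $\lambda\ge2$, let $\psi^\lambda$ be the probability distribution on $\Z$ proportional to $(\lambda+x^2)^{-1}$, and put $\phi^\lambda_r=P_r\psi^\lambda$. The bounds on $|p_r|_\infty$, $|p_r|_2$ and $|\nabla p_r|_2$ pass to $\phi_r^\lambda$, uniformly in $\lambda$. In the next lemma, the dependence on $\lambda$ is essential.

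\begin{lemma}\label{kernel}
There is $C=C(\mu)$ such that, for all $\lambda\ge2$, $s\le t$ and $x,y\in\Z$,
\[
\|K_{s,t}(x,y)\|_\lambda\le C\sqrt\lambda\;\phi^\lambda_{t-s}(x-y).
\]
\end{lemma}

\begin{proof}
We omit the superscript $\lambda$ and first show that
\begin{equation}\label{relative}
|A\phi_r|\le\epsilon_r\phi_r,\qquad\text{where }\epsilon_r=C\lambda^{-1}(1+r/\lambda)^{-3/4}.
\end{equation}
For $r\le\lambda$, this follows from $|A\psi|\le C\psi/\lambda$. Suppose that $\rho=r/\lambda\ge1$. Let $N,N'$ be independent Poisson variables with mean $a=\mu r$, so that $X=N-N'$ has law $p_r$. The identity $\E[Ng(N)]=a\E g(N+1)$ gives
\[
rA\phi_r(x)=-\E\big[\Xi\,\psi(x+X)\big],\qquad\Xi=(N-a)(N'-a)/a .
\]
Every moment of $\Xi$ and of $X^2/r$ is bounded uniformly in $r\geq2$. Both $\psi(x+X)/\psi(x)$ and its reciprocal are at most $2(1+X^2/\lambda)$. In particular $\phi_r\ge\psi/(4\rho)$, by Jensen's inequality. Splitting according to whether $|\Xi|\le\rho^{1/4}$, we get
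\[
r|A\phi_r|\le\rho^{1/4}\phi_r+2\psi\,\rho^{-2}\,\E\big[|\Xi|^9(1+X^2/\lambda)\big]\le\rho^{1/4}\phi_r+C\psi/\rho\le C\rho^{1/4}\phi_r .
\]
This proves \eqref{relative}.

For $s\le u\le t$, put $Y_u=\sum_zK_{s,u}(x,z)\phi_{t-u}(z-y)$. A ring of $z$ adds $a_z=K_{s,u-}(x,z)A\phi_{t-u}(z-y)$ to $Y$, and between rings $Y$ has derivative $-\sum_za_z$. By \eqref{relative}, $\sum_z|a_z|\le\epsilon_{t-u}Y$ and $\lambda\epsilon_{t-u}\le C$. Hence
\[
\frac{d}{du}\E Y_u^\lambda=\E\sum_z\big[(Y_u+a_z)^\lambda-Y_u^\lambda-\lambda Y_u^{\lambda-1}a_z\big]\le C\lambda^2\epsilon_{t-u}^2\,\E Y_u^\lambda .
\]
Since $\int_0^\infty\epsilon_r^2\,dr\le C/\lambda$, we obtain $\|Y_t\|_\lambda\le CY_s=C\phi_{t-s}(x-y)$. Finally, $K_{s,t}(x,y)\le Y_t/\psi(0)\le C\sqrt\lambda\,Y_t$.
\end{proof}

\begin{corollary}\label{rare}
There is $c_0\in(0,\frac12)$ with the following property. For $\lambda\ge2$ and $s\le t$, on the event
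\[
\big(\phi^\lambda_{t-s}*|\Delta_s|\big)(x)\le c_0\lambda^{-1/2},
\]
the expected number of slips at $x$ during $(t,t+1]$, given $\F_s$, is at most $2e^{-\lambda}$.
\end{corollary}

\begin{proof}
Let $u\in[t,t+1]$. By \eqref{relative}, $\phi^\lambda_{u-s}\le C\phi^\lambda_{t-s}$. Since $|\Delta_u|\le|\Delta_s|K_{s,u}$, Lemma \ref{kernel} and Minkowski's inequality bound the conditional $L^\lambda$ norm of $\Delta_u(x)$ by $Cc_0$. For small $c_0$ this gives $\Prob(|\Delta_u(x)|\ge\frac12\mid\F_s)\le e^{-\lambda}$. The neighbors of $x$ ring at total rate $2$, so \eqref{slipcond} finishes the proof.
\end{proof}

\section{Asymptotics for arbitrary initial configurations}\label{arbitrary}

\subsection{The worst-case rate}

The upper bound is a quantitative form of the argument in \cite[Section 5]{GHH}: a block loses mass while its two end edges are silent.

\begin{proof}[Proof of Theorem \ref{worst}(a)]
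Fix an integer $\ell\ge3$, and put $T=\ell^2/\mu$ and $\rho=e^{-2T}$. Consider a block of $\ell$ edges, with mass $B$ at time $u$. With probability $\rho$, neither end edge rings during $(u,u+T]$. On this event no mass leaves the block. The interior mass is dominated by the linear flow, whose conditional mean is the law of the walk with generator $A$, absorbed at the end edges. This walk has mean absorption time at most $\ell^2/(8\mu)$. So the conditional mean of the interior mass at time $u+T$ is at most $B/2$. The end edges hold mass at most $2$. Thus the expected mass destroyed in the block is at least $\rho(\E B/2-2)$.

Let $S(u)$ be the expected mass of an interval made of $n=\lceil T/\rho\rceil$ such blocks. The expected inflow during time $T$ is at most $2\mu T\le T$. Therefore
\[
S(u+T)\le(1-\rho/2)S(u)+3\rho n .
\]
At time $u_0=T\lceil2\rho^{-1}\log\ell\rceil$ we get $S(u_0)\le7n$. In other words, $\E|\Delta_{u_0}|$ has average at most $7/\ell$ on every interval of length $n\ell$.

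Choose $\ell=\lfloor(\mu\log t/10)^{1/2}\rfloor$. Then $1/\rho\le t^{1/5}$, so $u_0$ and $n\ell$ are at most $t^{1/4}$ for large $t$. By \eqref{heat}, $p_{t-u_0}$ differs in $\ell^1(\Z)$ by at most $Ct^{-1/4}$ from its average over $n\ell$ consecutive shifts. Taking expectations in \eqref{sub} gives $\E|\Delta_t(0)|\le7/\ell+Ct^{-1/4}$, which is the upper bound.

For the lower bound, take $\lambda=2\log t$ and $\Delta_0\equiv c_0\lambda^{-1/2}$. By Corollary \ref{rare} with $s=0$, each edge has at most $2(t+1)t^{-2}$ expected slips up to time $t$. Then \eqref{signed} yields $\E\Delta_t(0)\ge c_0\lambda^{-1/2}-4(t+1)t^{-2}$.
\end{proof}

\subsection{A case of no consensus}

An edge that is silent for a time of order $\log t$ collects the mass of about $\sqrt{\log t}$ neighbors. We choose a profile that makes this amount of order one and is still too flat to keep slipping.

\begin{proof}[Proof of Theorem \ref{worst}(b)]
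Let $\Delta_0(x)=a(x)=\frac{c_0}{10}(\log(|x|+3))^{-1/2}$. Consider integers $i\ge0$ and $x$ for which $R=\max(i,|x|)$ is large, and put $\lambda=10\log R$. The distribution $\phi_i^\lambda(x-\cdot)$ gives mass $O(R^{-1/4})$ to $[-R^{1/4},R^{1/4}]$. If $i=R$, this follows from the bound on its supremum. If $|x|=R$, it follows from Chebyshev's inequality for $p_i$ and the tail of $\psi^\lambda$. Consequently
\[
(\phi_i^\lambda*a)(x)\le\tfrac3{10}c_0(\log R)^{-1/2}\le c_0\lambda^{-1/2}.
\]
By Corollary \ref{rare}, there are at most $2R^{-10}$ expected slips at $x$ during $(i,i+1]$. So there are a.s.\ finitely many slips in all of space-time.

Let $\xi_t=aK_{0,t}$. At an integer time $t_0$ after the last slip, $\Delta_{t_0}-\xi_{t_0}$ has finite support, and afterwards this difference follows the linear flow. By Lemma \ref{kernel} with $\lambda=4$ and Borel--Cantelli, a.s.\ $K_{i,t}(y,0)\to0$ along integers $t$, for all $i$ and $y$. It therefore suffices to show that $\xi_t(0)\ge c$ for infinitely many integers $t$.

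For large $n$, put $T_n=\lfloor\frac12\log n\rfloor$, let $f_n$ be the indicator of $\{1,\dots,\lceil\sqrt{T_n}\rceil\}$, and set $B_n=\langle f_n,\xi_{n^2}\rangle$. Then $\E B_n=\langle f_n,P_{n^2}a\rangle\ge2c_1$ for some $c_1>0$. Lemma \ref{kernel} gives $\E\xi_u(z)^2\le C/\log(u+2)$ for all $u,z$. Use \eqref{signed} without slips and split the time integral at $n^2/2$ to get
\[
\operatorname{Var}B_n=\int_0^{n^2}\sum_z\big(AP_{n^2-u}f_n(z)\big)^2\,\E\xi_u(z)^2\,du\le C|\nabla P_{n^2/2}f_n|_2^2+\frac{C|\nabla f_n|_2^2}{\log n}\longrightarrow0 .
\]
Thus $\Prob(B_n\ge c_1)\to1$.

With probability at least $n^{-1/2}$, edge $0$ is silent during $(n^2,n^2+T_n]$. Given this event and $\F_{n^2}$, the proportion of $B_n$ carried to edge $0$ lies in $[0,1]$ and has mean at least $c$. Indeed, a walk started in the support of $f_n$ hits $0$ by time $T_n$ with probability at least $c$. Hence
\[
\Prob\big(\xi_{n^2+T_n}(0)\ge c\mid\F_{n^2}\big)\ge c\,n^{-1/2}\ind_{\{B_n\ge c_1\}} .
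\]
The sum of the right-hand side diverges a.s., since $\sum_{n\le N}n^{-1/2}\ind_{\{B_n<c_1\}}$ has mean $o(\sqrt N)$. L\'evy's conditional Borel--Cantelli lemma concludes the proof.
\end{proof}

\section{Almost sure weak consensus}\label{weak}

From now on the initial opinions are i.i.d. Put $m(t)=\E|\Delta_t(0)|$. By \eqref{sub} and stationarity, $m$ is non-increasing, as was already shown in \cite{GHH}. Most of this section is devoted to the following statement.

\begin{proposition}\label{noslips}
The expected number of slips at a given edge during $(t,t+1]$ is $O(t^{-k})$ for every $k$.
\end{proposition}

We first deduce from Theorem \ref{worst}(a) that boxes of small polynomial size contain few slips. On these scales, a local average of $\Delta$ can then change sign only where the local mass is small. This separates the regions of positive and negative sign, each of which starts with only half of the mass.

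\begin{lemma}\label{few}
There is $\gamma\in(0,\frac13]$ such that, for every $\epsilon\in(0,1)$, all large $s$, all $u\ge s$ and all $x$, the number of slips in $(u-s^\gamma,u]\times[x-s^\gamma,x+s^\gamma]$ is $O_\prec(s^\epsilon)$.
\end{lemma}

\begin{proof}
Let $s_0=\lfloor s^{1/4}\rfloor$ and $\lambda=3\gamma\log s$. By Theorem \ref{worst}(a), we can fix $\gamma$ so small that $m(s_0)\le\frac12c_0\lambda^{-1/2}$. Put $n=\lceil s^{\epsilon/4}\rceil$. The box meets $O(s^{2\gamma})$ cells $(i,i+1]\times\{y\}$ with $i,y\in\Z$, and all of them satisfy $i-n\ge s/2$. By \eqref{sub} and Lemma \ref{range},
\begin{align*}
(\phi_n^\lambda*|\Delta_{i-n}|)(y)&\le(\phi^\lambda_{i-s_0}*|\Delta_{s_0}|)(y)+O_\prec(n^{-3/4})\\
&=m(s_0)+O_\prec(s^{-1/8}+n^{-3/4}).
\end{align*}
So the event $G_{i,y}$ that the left-hand side is at most $c_0\lambda^{-1/2}$ holds w.o.p.

Start an auxiliary process from $\Delta_{i-n}$ at time $i-n$, ignoring all clocks at distance more than $9n$ from $y$. Let $E_{i,y}$ be the event that $G_{i,y}$ holds and this process slips in the cell. By Lemma \ref{cone}, w.o.p.\ every cell containing a true slip satisfies $E_{i,y}$. The same lemma and Corollary \ref{rare} give
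\[
\Prob(E_{i,y}\mid\F_{i-n})\le2e^{-\lambda}+2e^{-9n}\le3s^{-3\gamma}.
\]

Sort the cells into $O(n^2)$ classes, according to $i$ modulo $n+1$ and $y$ modulo $19n$. Within a class, the events with the same $i$ are conditionally independent given $\F_{i-n}$, and those with smaller $i$ belong to $\F_{i-n}$. Hence the probability that $n$ events of a given class occur is at most $(Cs^{2\gamma}s^{-3\gamma})^n$. So w.o.p.\ only $O(n^3)$ cells contain slips. Also, w.o.p.\ no cell contains more than $n$, as each slip requires a ring of a neighbor. The total is thus $O(n^4)=O(s^\epsilon)$ w.o.p. It is always at most twice a Poisson variable of mean $O(s^{2\gamma})$, so the moment bounds follow by Cauchy--Schwarz.
\end{proof}

For a large integer $s$, introduce the scales
\[
b=s^{\gamma/22},\quad\ell=b^4,\quad\tau=b^5,\quad L=b^{20},\quad H=b^{22},\quad\delta=b^{-1/4},
\]
and the local averages
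\[
U_u=P_L\Delta_u,\qquad W_u=P_L|\Delta_u| .
\]
The next proof adapts the fact that real averaging decreases the sum of squared opinions, cf.\ \cite{AL,H}. We use a localized energy that involves only the differences.

\begin{lemma}\label{sign}
For $u\ge s$ and $x\in\Z$, the following holds w.o.p. If $W_u(x)\ge\delta$, then $|U_u(x)|\ge\delta^2/3$, and $U_{u-1}(z)U_u(x)>0$ for all $z$ with $|z-x|\le b$.
\end{lemma}

\begin{proof}
Take $x=0$. Let $\bar p(y)=\sup_{\ell\le r\le2H}p_r(y)\le C\ell^{-1/2}e^{-c|y|/\sqrt H}$. Summing Lemma \ref{few}, with $s^\epsilon=b$, over adjacent boxes gives
\begin{equation}\label{slipsum}
\sum_{u-H<v\le u}\ \sum_y|j_v(y)|\,\bar p(z-y)\prec b\,\ell^{-1/2}=b^{-1}\qquad\text{for all }z.
\end{equation}
Let $\Lambda=P_H\Delta_{u-H}(0)$. For $r\in\{\ell,L\}$ and $v\in[u-\tau,u]$, equations \eqref{signed}, \eqref{slipsum} and \eqref{heat} yield
\begin{equation}\label{flat}
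P_r\Delta_v(z)=P_{H+r+v-u}\Delta_{u-H}(z)+O_\prec(b^{-1})=\Lambda+O_\prec\big(b^{-1}+|z|\,b^{-11}\big).
\end{equation}

Now put $w=p_L$, $G=\int_0^\ell P_r\,dr$ and
\[
Q(f)=\sum_yw(y)f(y)\,Gf(y).
\]
Let $|f|\le1$, so that $|Q(f)|\le\ell$. With $g_z=A\delta_z$ we have $Gg_z=P_\ell\delta_z-\delta_z$. The linear update at $z$ changes $Q(f)$ by
\[
Q_z(f)=\langle w,R_z\rangle,\qquad R_z=f(z)\big[g_z\cdot Gf+f\cdot Gg_z+f(z)\,g_z\cdot Gg_z\big].
\]
Since $\langle g_z,Gg_z\rangle=Ap_\ell(0)+2\mu\le1$,
\[
\sum_yR_z(y)\le2f(z)\big(P_\ell f(z)-f(z)\big)+f(z)^2\le2|P_\ell f(z)|-f(z)^2 .
\]
Moreover, $|R_z(y)|\le C\ell\,\ind_{\{|y-z|\le1\}}+Cp_\ell(y-z)$. Replacing $w(y)$ by $w(z)$ in each $Q_z(f)$ therefore costs at most $C\ell|\nabla w|_1\le C/b$ in total, and we obtain
\[
\sum_zQ_z(f)\le\big\langle w,\,2|P_\ell f|-f^2\big\rangle+C/b,\qquad\sum_zQ_z(f)^2\le C\ell^2|w|_2^2\le Cb^{-2}.
\]
A slip at $y$ changes $Q$ by at most $C(\ell w(y)+Gw(y))\le C\ell\,\bar p(y)$.

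Thus $Q(\Delta_u)-Q(\Delta_{u-\tau})$, which is at least $-2\ell$, is the sum of three terms: the integral $\int_{u-\tau}^u\sum_zQ_z(\Delta_v)\,dv$, a martingale term that is $O_\prec(\sqrt\tau/b)$, and a contribution of slips that is $O_\prec(\ell/b)$ by \eqref{slipsum}. Divide by $\tau$, and use \eqref{flat} together with $\sum_zw(z)|z|\le b^{10}$. This gives
\begin{equation}\label{energy}
\frac1\tau\int_{u-\tau}^u\langle w,\Delta_v^2\rangle\,dv\le2|\Lambda|+O_\prec(b^{-1}).
\end{equation}

For $v\in[u-\tau,u]$, inequality \eqref{sub} and $|p_{L+u-v}-p_L|_1\le C\tau/L$ show that $W_u(0)\le\langle w,|\Delta_v|\rangle+O_\prec(b^{-1})$. Square this, apply Jensen's inequality and average over $v$. By \eqref{energy},
\[
W_u(0)^2\le2|\Lambda|+O_\prec(b^{-1}).
\]
By \eqref{flat}, $U_u(0)$ and each $U_{u-1}(z)$ with $|z|\le b$ equal $\Lambda+O_\prec(b^{-1})$. All these errors are at most $b^{-3/4}=\delta^3$ w.o.p. On that event, $W_u(0)\ge\delta$ implies $|\Lambda|\ge(\delta^2-\delta^3)/2$, and both claims follow for large $s$.
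\end{proof}

\begin{lemma}\label{half}
For all large integers $s$, we have $m(s^3)\le\frac12m(s)+Cs^{-c}$.
\end{lemma}

\begin{proof}
Let $t=s^3$. For integers $s\le i\le t$, define
\[
N_i(x)=\sum_z\int_s^iAp_{L+i-v}(x-z)\,|\Delta_{v-}(z)|\,dM_z(v),\qquad V_i=W_i-N_i-2\delta .
\]
By Lemma \ref{duhamel}, $N_i(x)\prec L^{-3/4}$. So $|N_i(x)|\le\delta$ w.o.p., and $V_i(x)$ is bounded in $L^2$. Inequality \eqref{sub} on $(i,i+1]$ reads $W_{i+1}\le P_1W_i+N_{i+1}-P_1N_i$, that is,
\[
V_{i+1}\le P_1V_i\qquad\text{a.s.}
\]
We split the positive part of $V_i$ according to the sign of $U_i$:
\[
F_i^\pm=\max(V_i,0)\,\ind_{\{\pm U_i>0\}} .
\]
Fix $x$. W.o.p., $F^+_{i+1}(x)>0$ implies $W_{i+1}(x)\ge\delta$, and then Lemma \ref{sign} gives $U_i(z)>0$ for all $|z-x|\le b$. Therefore, w.o.p.,
\[
F_{i+1}^+(x)\le P_1F_i^+(x)+\sum_{|z-x|>b}p_1(x-z)\,|V_i(z)| ,
\]
and likewise for $F^-$. By Cauchy--Schwarz and \eqref{heat}, the positive part of $F^\pm_{i+1}(x)-P_1F_i^\pm(x)$ has mean $O(s^{-k})$ for every $k$, uniformly in $i$ and $x$.

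At time $s$ we have $N_s=0$. Define $\hat U,\hat W$ like $U_s,W_s$, but with the kernel $p_L$ restricted to $[-s,s]$. This changes them by at most $Ce^{-c\sqrt s}$. By Lemma \ref{sign}, w.o.p.
\[
F_s^\pm(x)\le Y^\pm(x):=\hat W(x)\,\ind_{\{\pm\hat U(x)>0\}} .
\]
Iterating over the fewer than $s^3$ time steps, we find that $F_t^\pm(0)\le P_{t-s}Y^\pm(0)$, up to a non-negative error of mean $O(1/s)$.

By \eqref{reflect}, $\E Y^+(0)=\E Y^-(0)\le m(s)/2$. The variables $Y^\pm(0)$ have range $10s$. So Lemma \ref{range} bounds the standard deviation of $P_{t-s}Y^\pm(0)$ by $C\sqrt s\,t^{-1/4}=Cs^{-1/4}$. Finally, Lemma \ref{sign} shows that w.o.p.\ $V_t(0)>0$ implies $U_t(0)\ne0$. Hence
\[
m(t)=\E V_t(0)+2\delta\le\E\max\big(F_t^+(0),F_t^-(0)\big)+2\delta+\frac Cs\le\frac{m(s)}2+2\delta+Cs^{-1/4}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{noslips}]
Fix a large $s$. Iterating Lemma \ref{half} gives $m(s^{3^k})\le C2^{-k}$. By monotonicity, $m(t)\le C(\log t)^{-\alpha}$ with $\alpha=\log2/\log3>\frac35$. Put $s_0=\lfloor t^{1/4}\rfloor$ and $\lambda=(\log t)^{6/5}$. By Lemma \ref{range}, $(\phi^\lambda_{t-s_0}*|\Delta_{s_0}|)(x)=m(s_0)+O_\prec(t^{-1/8})$. Since $m(s_0)=o(\lambda^{-1/2})$,
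\begin{equation}\label{small}
\big(\phi^\lambda_{t-s_0}*|\Delta_{s_0}|\big)(x)\le\tfrac12c_0\lambda^{-1/2}\qquad\text{w.o.p.\ as }t\to\infty .
\end{equation}
On this event, Corollary \ref{rare} bounds the conditional expected number of slips by $2\exp(-(\log t)^{6/5})$. On its complement, that number is at most $2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Let $q\ge2$ and $t_n=\min(n,t)$. Put $Z_0=\Delta_0$ and $Z_n=\Delta_{t_n}-\Delta_{n-1}K_{n-1,t_n}$ for $1\le n\le\lceil t\rceil$. Then
\[
\Delta_t=\sum_{n=0}^{\lceil t\rceil}Z_nK_{t_n,t}.
\]
Each $Z_n(0)$ is centered by \eqref{reflect}, and has range $10(n+1)$. By Lemma \ref{kernel}, its moments are bounded uniformly in $n$. For $n\geq1$, it vanishes unless there is a slip in $(n-1,n]\times[-8n,8n]$, or a chain of $8n$ rings as in Lemma \ref{cone}. By Proposition \ref{noslips} and H\"older's inequality, $\|Z_n(0)\|_{2q}\le C_q(1+n)^{-3}$.

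The field $Z_n$ is independent of $K_{t_n,t}$. Apply Lemma \ref{range} conditionally on this matrix, then Minkowski's inequality in $L^{q/2}$, and then Lemma \ref{kernel} with $\lambda=q$:
\[
\|Z_nK_{t_n,t}(0)\|_q\le\frac{C_q}{(1+n)^2}\Big(\sum_x\|K_{t_n,t}(x,0)\|_q^2\Big)^{1/2}\le\frac{C_q}{(1+n)^2(1+t-t_n)^{1/4}} .
\]
Summing over $n$ gives $\|\Delta_t(0)\|_q\le C_qt^{-1/4}$.

Let $0<\epsilon<\frac14$ and $q>1/\epsilon$. Consider the times $t\ge1$ at which one of the edges $-1,0,1$ rings and $|\Delta_{t-}(0)|>t^{\epsilon-1/4}$. Their expected number is at most $C_q\int_1^\infty t^{-q\epsilon}\,dt<\infty$. If $|\Delta_u(0)|>u^{\epsilon-1/4}$ for some $u\geq1$, then the next ring of these three edges is such a time. Hence a.s.\ $|\Delta_u(0)|\le u^{\epsilon-1/4}$ for all large $u$. As $\epsilon$ is arbitrary, the claim follows.
\end{proof}

\section{No strong consensus beyond the semicircle}\label{nostrong}

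By Proposition \ref{noslips}, each edge slips only finitely often. So we can define the \emph{final winding}
\[
D(x)=\Delta_0(x)+\sum_{u>0}j_u(x).
\]
The contribution of the times in $(n-1,n]$ is centered by \eqref{reflect} and has range $10n$. By Proposition \ref{noslips} and domination by the clocks, each of its moments is $O(n^{-k})$ for every $k$. Summing Lemma \ref{range} over $n$ gives
\begin{equation}\label{Dbound}
\langle f,D\rangle\prec|f|_2 .
\end{equation}
Truncation at time $\lfloor|x|/30\rfloor$ shows that $D(0)$ is within $O(|x|^{-k})$ in $L^2$ of a function of $(\omega_y)_{|y|\le|x|/3}$. Hence $\E[D(0)D(x)]=O(|x|^{-k})$ for every $k$, and we may put
\[
\sigma^2=\sum_x\E[D(0)D(x)]\ge0 .
\]

\begin{proposition}\label{variance}
If $\nu$ is not confined, then $\sigma^2>0$.
\end{proposition}

If $\sigma^2$ vanished, no local change of the initial opinions could alter the total final winding. We will insert one full turn and show that it survives. The next lemma provides the turn.

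\begin{lemma}\label{points}
If $\nu$ is not confined, its support contains points $\theta_1\le\theta_2\le\theta_3\le\theta_1+2$ such that one of the following holds:
\begin{enumerate}
\item[(i)] $\theta_1$ and $\theta_2=\theta_3=\theta_1+1$ are atoms;
\item[(ii)] the gaps $\theta_2-\theta_1$, $\theta_3-\theta_2$ and $\theta_1+2-\theta_3$ are all less than $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume that $\nu$ has no antipodal atoms. Then its support lies in no closed semicircle, as otherwise $\nu$ would be confined. Suppose that the support contains some $\theta_1$ but not $\theta_1+1$. Let $\theta_2$ and $\theta_3$ be the support points nearest to $\theta_1+1$ on either side. The empty arc between them is shorter than $1$, so (ii) holds. Otherwise the support is antipodally symmetric, and therefore infinite. It then contains points $\theta<\theta'<\theta''<\theta+1$, and $(\theta,\theta'',\theta'+1)$ satisfies (ii).
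\end{proof}

\begin{proof}[Proof of Proposition \ref{variance}]
Obtain $\omega'$ from $\omega$ by resampling the initial opinions and initial coins with indices in $[-n,n]$. We mark the resulting quantities by a prime.

Suppose that $\sigma^2=0$. We begin with the classical coboundary argument \cite{Le}. By the decay of covariances, the sums $S_i=\sum_{x=0}^{i-1}D(x)$ are bounded in $L^2$. Any weak limit point $g$ of $-\frac1N\sum_{i\le N}S_i$ then satisfies $D(x)=g(x+1)-g(x)$. Approximating $g$ by functions of finitely many $\omega_x$, we see that $g'(x)-g(x)\to0$ in $L^2$ as $|x|\to\infty$. So, for every fixed $n$,
\begin{equation}\label{rigid}
\sum_{|x|\le N}\big(D'(x)-D(x)\big)\longrightarrow0\quad\text{in probability as }N\to\infty .
\end{equation}

Take the points of Lemma \ref{points}. In case (i) let $\kappa=0$. In case (ii) choose $\kappa>0$ such that every gap is at most $1-12\kappa$. Call two opinions \emph{close} if their distance is at most $\kappa/n$. Let $\mathcal H_n$ be the event that
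\begin{itemize}
\item $\eta_0$ is close to $\theta_1$ throughout $[-3n,3n]$;
\item $\eta_0'$ is close to $\theta_1$ at $-n$, to $\theta_2$ on $(-n,0]$, and to $\theta_3$ on $(0,n]$;
\item in case (i), the initial coins give $\Delta_0'(-n)=\Delta_0'(n)=1$.
\end{itemize}
This event has positive probability, and we condition on it. On the edges in $[-3n,3n)$, the profile $\Delta_0$ has mass at most $12\kappa$. There, $\Delta_0'$ consists of the three gaps, placed at $-n$, $0$ and $n$, plus a perturbation of mass at most $12\kappa$. The perturbations telescope, so $\sum_x(\Delta_0'(x)-\Delta_0(x))=2$.

We claim that, with conditional probability tending to $1$ as $n\to\infty$, we have $j_u=j'_u$ for all $u>0$. On that event, the sum in \eqref{rigid} equals $2$ for all $N>n$, which is the desired contradiction. Put $T=\lfloor n/100\rfloor$.

\emph{Times up to $T$.} For $|x|\le2n$, either initial profile has mass at most $1$ within distance $\lfloor n/3\rfloor$ of $x$. The process started from the restriction to this window never slips. By Lemma \ref{cone}, with probability tending to $1$ neither $\Delta$ nor $\Delta'$ slips in $[-2n,2n]$ up to time $T$. The initial profiles agree outside $[-n-1,n]$. So the same lemma shows that the slips at all $|x|>2n$ agree, except with probability $\sum_{|x|>2n}2e^{-(|x|-n-2)}\to0$.

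\emph{Times in $(t,t+1]$, for an integer $t\ge T$.} Since $n<100(t+1)$, Lemma \ref{cone} shows that the slips at all $|x|>200(t+1)$ agree, except with probability $Ce^{-t}$. It remains to show that, in either process, any given edge slips in this period with probability $O(t^{-3})$, uniformly in $n$. Summing over $|x|\le200(t+1)$ and $t\ge T$ then proves the claim.

Take $s_0$ and $\lambda$ as in \eqref{small}. Compare either process with an unconditioned copy that has the same input, apart from the initial data in $[-3n,3n]$. At an edge $y$ with $|y|>3n+9s_0$, the two agree at time $s_0$, except with probability $2e^{-8s_0}$. On the remaining edges, the conditioned process has initial mass at most $Cs_0$. Its inflow there up to time $s_0$ is bounded by the number of rings of two edges, which is $O_\prec(s_0)$. Hence $(\phi^\lambda_{t-s_0}*|\Delta_{s_0}|)(x)$ exceeds its value for the unconditioned copy by at most $O_\prec(s_0t^{-1/2})$, and the same holds for $\Delta'$. By \eqref{small}, both are at most $c_0\lambda^{-1/2}$ w.o.p. Corollary \ref{rare} gives the required bound.
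\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Apply \eqref{signed} on $(0,t]$ with $f=p_t$. For $u\le t$ we have $|p_{2t-u}-p_{2t}|_1\le Cu/t$. By stationarity and Proposition \ref{noslips},
\[
\E\big|P_t\Delta_t(0)-P_{2t}D(0)\big|\le Ct^{-3/4}+\frac Ct\,\E\sum_{u>0}u\,|j_u(0)|\le Ct^{-3/4}.
\]
By dominated convergence, $Y=P_{2t}D(0)$ satisfies
\[
\E Y^2=\sum_x\E[D(0)D(x)]\,p_{4t}(x)\sim\sigma^2(16\pi\mu t)^{-1/2},
\]
where $\sigma^2>0$ by Proposition \ref{variance}. Also $\E Y^4\le C/t$, by \eqref{Dbound}. H\"older's inequality gives $\E|Y|\ge(\E Y^2)^{3/2}(\E Y^4)^{-1/2}\ge ct^{-1/4}$. Thus, for large $t$,
\begin{equation}\label{lower}
m(t)\ge\E|P_t\Delta_t(0)|\ge ct^{-1/4}.
\end{equation}
By monotonicity, the lower bound on $m$ extends to all $t\ge1$.

Now fix a small $\epsilon>0$, and put $n=\lfloor\epsilon t^{1/4}\rfloor$ and $X=\sum_{x=0}^{n-1}\Delta_t(x)$. Part (a) gives $\E X^2\le C\epsilon^2$. Averaging the translates of $X$ against $p_t$ and using \eqref{lower}, we obtain
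\[
\E|X|\ge\E\Big|\sum_{x=0}^{n-1}P_t\Delta_t(x)\Big|\ge cnt^{-1/4}-n^2|\nabla p_t|_1\,m(t)=c\epsilon-o(1).
\]
Since $X$ represents $\eta_t(n)-\eta_t(0)$, we have $d(\eta_t(0),\eta_t(n))\ge|X|-X^2$. For small $\epsilon$ it follows that
\[
\liminf_{t\to\infty}\E\,d\big(\eta_t(0),\eta_t(n)\big)\ge c\epsilon-C\epsilon^2>0 .
\]
Suppose that there were strong consensus in probability. The limit $\eta_\infty$ would be a shift-invariant function of $\omega$. Then $\E\,d(\eta_t(n),\eta_\infty)=\E\,d(\eta_t(0),\eta_\infty)\to0$, contradicting the last display.
\end{proof}

\section{Further research}\label{future}

We have not treated weak consensus on $\Z^n$ for $n\ge2$, which was also asked about in \cite{GHH}. There an update can create mass, so there is no analogue of \eqref{mass}. A confidence bound would also need new ideas, since blocked edges break the comparison with the linear flow.

On $\Z$, it would be interesting to find the exact almost sure envelope of $|\Delta_t(0)|$. The role of silent periods in Section \ref{arbitrary} suggests $t^{-1/4}$ times a logarithmic correction. One may also ask which stationary ergodic initial laws lead to almost sure weak consensus.

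\end{document}
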